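\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pen}{\operatorname{pen}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\dn}{\stackrel{\mathcal D}{\longrightarrow}}
\newcommand{\pf}[1]{\medskip\noindent\underline{\textit{Proof of #1}}: }
\newcommand{\epf}{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{The smallest admissible scale in multiscale change point detection for dependent data}
\author{Claude}
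\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The simultaneous multiscale change point estimator (SMUCE) can be applied to time series if local means are standardized by the long run variance and intervals with fewer than $h_n$ observations are ignored. We determine how small $h_n$ may be. Consider errors with $p>2$ moments whose cumulative physical dependence measure is $\mathcal O(m^{-\gamma})$. For $\gamma>1/2-1/p$, the multiscale statistic has its Brownian limit throughout this class if and only if $h_n$ is at least of order $n^{2/p}/\log n$. For $0<\gamma<1/2-1/p$, it does so if and only if $h_n^{1+\gamma p}(\log n)^{p/2}/n\to\infty$. Under these conditions we also prove model consistency, allowing a growing number of shrinking jumps, and the localization rate $1/n$ for a fixed signal.
\end{abstract}

\section{Introduction}

Dividing a time series into stretches of constant mean is a basic step in the analysis of genomic, physiological, financial and climate data. In most of these applications the noise is neither independent nor Gaussian. From the large literature on segmentation we mention \cite{yao1988}, \cite{lavielle2000}, \cite{fryzlewicz2014} and \cite{cho2022}, where many more references are given.

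This paper concerns the simultaneous multiscale change point estimator (SMUCE) of \cite{frick2014} in the model
\begin{equation}\label{model}
Y_i=\vartheta^\ast\left(\tfrac in\right)+\eps_i,\qquad i=1,\ldots,n,
\end{equation}
where $\vartheta^\ast$ is a step function. The method compares a candidate function with local means on many intervals at once, using the additive scale penalty of \cite{duembgen2001}. This penalty is tailored to Gaussian tails. For other errors one has to discard all intervals with fewer than some number $h_n$ of observations, and $h_n$ limits the resolution of the method. For independent data from an exponential family, \cite{frick2014} need $h_n\gg(\log n)^3$. \cite{dette2018} extended SMUCE to errors that are physically dependent in the sense of \cite{wu2005}. Let $\Delta_{m,p}$ denote the cumulative $L^p$ dependence measure from lag $m$ on. Their main result (Theorem 3.2) gives the limit distribution of the multiscale statistic. It requires, among other conditions, four moments, $\Delta_{m,3}=\mathcal O(m^{-\gamma})$ with $\gamma>1/2$, and
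\begin{equation}\label{old}
h_n\gg n^{(2+4\gamma)/(1+6\gamma)}(\log n)^3 .
\end{equation}
The exponent in \eqref{old} always exceeds $2/3$.

Condition \eqref{old} comes from the strong approximation of \cite{wuzhou2011}, and sharper approximations relax it. \cite{berkes2014} obtain the optimal error $o(n^{1/p})$ if $\Delta_{m,p}$ decays slightly faster than $m^{-\tau_p}$. Here $\tau_p=1$ for $p\le4$, and $\tau_p$ grows like $p/4$ for large $p$. Inserted into the proof of \cite{dette2018}, this permits $h_n$ of order $n^{2/p}$, the best bound for this statistic that we know of. Under the same decay and $p>4$, \cite{khismatullina2020} treat kernel versions of the statistic with $h_n\gg n^{2/p}\log n$. For slower decay, strong approximations with larger errors are available [see \cite{karmakar2020}]. \cite{koehne2025} show that some lower bound on $h_n$ is unavoidable. They dispense with it by passing to a different, multiplicatively weighted statistic, but they need sub-Gaussian errors.

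We find the exact condition on $h_n$. If $p>2$ and $\Delta_{m,p}=\mathcal O(m^{-\gamma})$, the critical length is
\[
\frac{n^{2/p}}{\log n}\quad\text{for }\gamma>\frac12-\frac1p,
\qquad\qquad
\Big(\frac{n}{(\log n)^{p/2}}\Big)^{1/(1+\gamma p)}\quad\text{for }0<\gamma<\frac12-\frac1p .
\]
The first length lies below $n^{2/p}$, where even the optimal strong approximation error can exceed $\sqrt{h_n}$. Moreover, the decay exponent that it requires stays below $1/2$ for all $p$. For $p=8$, for example, we need $\gamma>3/8$, whereas $\tau_8\approx2.35$. In the second regime the dependence, rather than the marginal tail, determines the resolution.

Two features of this result have precedents. For independent variables, the length $n^{2/p}/\log n$ appears in the first order laws for increments of partial sums [see \cite{csorgo1981}, Chapter 3]. The multiscale statistic requires more, namely control of the maximal standardized increments up to an additive error $o_\PP(1)$. A dichotomy at $\gamma=1/2-1/p$ appears in the Nagaev inequalities of \cite{liu2013} and \cite{wuwu2016}. These cannot be used directly, because their Gaussian term does not have the exact constant and their polynomial term misses the logarithmic factor above.

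Section \ref{sec2} describes the estimator. Section \ref{sec3} contains the main theorem and its consequences for detection and localization. Section \ref{sec4} shows that the estimator breaks down below the critical length, and lists what remains open. All proofs are given in Section \ref{sec5}.

\section{The multiscale estimator for dependent data}\label{sec2}

We recall the procedure of \cite{frick2014} in the form studied by \cite{dette2018}. The signal is
\[
\vartheta^\ast=\sum_{k=0}^{K^\ast}\theta_k^\ast\,\ind_{(\tau_k^\ast,\tau_{k+1}^\ast]},\qquad 0=\tau_0^\ast<\tau_1^\ast<\ldots<\tau_{K^\ast+1}^\ast=1,
\]
with jumps $\beta_k=\theta_k^\ast-\theta_{k-1}^\ast\ne0$. We take the segments open on the left, which is only a matter of convention, and put $t_k=\lfloor n\tau_k^\ast\rfloor$. Intervals of indices, such as $(i,j]$, always consist of integers. For a sequence $x$ and an interval $I$ we write $x(I)=\sum_{i\in I}x_i$.

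Let $h_n\ge1$ be integers with $h_n=o(n)$, and set $\pen(\ell)=\sqrt{2\log(en/\ell)}$. For a step function $\vartheta$ with values $\theta_k$ and change points $\tau_k$, the multiscale statistic is
\begin{equation}\label{vn}
V_n(Y,\vartheta)=\max_k\ \max_{\substack{I\subset(n\tau_k,n\tau_{k+1}]\\|I|\ge h_n}}
\left\{\frac{\big|Y(I)-|I|\theta_k\big|}{\hat\sigma_\star\sqrt{|I|}}-\pen(|I|)\right\}.
\end{equation}
Given a threshold $q\ge0$, we call $\vartheta$ \emph{accepted} if its change points are multiples of $1/n$ and $V_n(Y,\vartheta)\le q$. Let $\hat K(q)$ be the smallest number of change points of an accepted function, and let $\mathcal C(q)$ be the set of accepted functions with $\hat K(q)$ change points. The estimator $\hat\vartheta$ minimizes $\sum_i(Y_i-\vartheta(i/n))^2$ over $\mathcal C(q)$.

In \eqref{vn}, $\hat\sigma_\star^2$ estimates the long run variance $\sigma_\star^2=\sum_{k\in\Z}\Cov(\eps_0,\eps_k)$. We use the difference based estimator of \cite{wuzhao2007},
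\begin{equation}\label{lrv}
\hat\sigma_\star^2=\frac1{2k_n(m_n-1)}\sum_{i=1}^{m_n-1}\big(Y(J_{i+1})-Y(J_i)\big)^2,\qquad J_i=((i-1)k_n,ik_n],
\end{equation}
where $m_n=\lfloor n/k_n\rfloor$ and $k_n\asymp n^\chi$ for some $0<\chi<1/2$. \cite{dette2018} take $\chi=1/3$.

\section{Asymptotic properties}\label{sec3}

Let $\{\eta_s\}_{s\in\Z}$ be independent and identically distributed, and let
\[
\eps_i=G(\ldots,\eta_{i-1},\eta_i,\eta_{i+1},\ldots)
\]
for a measurable function $G$. As in \cite{berkes2014}, we allow two-sided dependence. The process is \emph{causal} if $G$ does not involve $\eta_{i+1},\eta_{i+2},\ldots$. For a function $F$ of the innovations, $F^{(s)}$ denotes its value when $\eta_s$ is replaced by an independent copy $\eta_s'$. Put
\[
\delta_{j,p}=\|\eps_j-\eps_j^{(0)}\|_p,\qquad \Delta_{m,p}=\sum_{|j|\ge m}\delta_{j,p}.
\]
For $p>2$ and $\gamma>0$, let $\mathcal E(p,\gamma)$ be the class of all such processes that satisfy
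\begin{enumerate}
\item[(B1)] $\E\eps_0=0$ and $\|\eps_0\|_p<\infty$,
\item[(B2)] $\Delta_{m,p}=\mathcal O(m^{-\gamma})$,
\item[(B3)] $\sigma_\star>0$.
\end{enumerate}
The covariances are absolutely summable under (B1) and (B2), so $\sigma_\star$ is well defined. We first record that it is estimated well enough in the whole class.

\begin{prop}\label{prop}
Let $\eps\in\mathcal E(p,\gamma)$. There is $c>0$ such that, for signals that may depend on $n$,
\[
\hat\sigma_\star-\sigma_\star=\mathcal O_\PP\Big(n^{-c}+n^{\chi-1/2}\sum_{k=1}^{K^\ast}|\beta_k|\Big).
\]
\end{prop}

The only property of the variance estimator used below is
\begin{equation}\label{V}
\hat\sigma_\star-\sigma_\star=o_\PP\big((\log n)^{-1/2}\big).
\end{equation}
By Proposition \ref{prop} it holds for every fixed signal, and more generally if $\sum_k|\beta_k|=o(n^{1/2-\chi}/\sqrt{\log n})$. For a standard Brownian motion $B$ define
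\[
\Psi(s,t)=\frac{|B(t)-B(s)|}{\sqrt{t-s}}-\sqrt{2\log\frac e{t-s}},\qquad
M(\vartheta^\ast)=\max_{0\le k\le K^\ast}\ \sup_{\tau_k^\ast\le s<t\le\tau_{k+1}^\ast}\Psi(s,t).
\]
We write $M$ for the supremum of $\Psi$ over $0\le s<t\le1$. It is almost surely finite [see \cite{duembgen2001}, Theorem 2.1]. Our main result is the following.

\begin{theorem}\label{main}
Let $p>2$, $\gamma>0$, $\gamma\ne1/2-1/p$ and $h_n=o(n)$. The convergence
\begin{equation}\label{limit}
V_n(Y,\vartheta^\ast)\dn M(\vartheta^\ast)
\end{equation}
holds for every error process in $\mathcal E(p,\gamma)$ and every fixed step function $\vartheta^\ast$ if and only if
\begin{align}
\liminf_{n\to\infty}\ \frac{h_n\log n}{n^{2/p}}&>0&&\text{in the case }\gamma>\tfrac12-\tfrac1p,\label{fast}\\
\lim_{n\to\infty}\ \frac{h_n^{1+\gamma p}(\log n)^{p/2}}{n}&=\infty&&\text{in the case }\gamma<\tfrac12-\tfrac1p.\label{slow}
\end{align}
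\end{theorem}

The assumptions of \cite{dette2018} include $\Delta_{0,4}<\infty$ and $\Delta_{m,3}=\mathcal O(m^{-\gamma})$ with $\gamma>1/2$. By H\"older's inequality they imply
\[
\Delta_{m,7/2}\le\Delta_{m,3}^{3/7}\,\Delta_{0,4}^{4/7}=\mathcal O(m^{-3\gamma/7}),
\]
and $3\gamma/7>1/2-2/7$. Under their assumptions, \eqref{old} can therefore be replaced by $h_n\ge n^{4/7}/\log n$. With three moments only, $\gamma>1/6$ and $h_n\ge n^{2/3}/\log n$ suffice.

In the rest of this section we assume that $\eps\in\mathcal E(p,\gamma)$ with $\gamma\neq1/2-1/p$, that $h_n=o(n)$ satisfies \eqref{fast} or \eqref{slow} according to the case, and that \eqref{V} holds. The signal may now depend on $n$.

\begin{corollary}\label{over}
For fixed $q$ we have $\limsup_{n\to\infty}\PP(\hat K(q)>K^\ast)\le\PP(M\ge q)$. If $q_n\to\infty$, then $\PP(\hat K(q_n)>K^\ast)\to0$.
\end{corollary}

The next result deals with underestimation and localization together. For $1\le k\le K^\ast$, let $d_k$ be the smallest integer $d\in[h_n,n]$ with
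\[
|\beta_k|\sqrt d\ge5\sigma_\star\big(q_n+\pen(d)\big),
\]
and put $d_0=d_{K^\ast+1}=0$.

\begin{theorem}\label{detect}
Suppose that the $d_k$ exist and that $d_k+d_{k+1}\le t_{k+1}-t_k$ for $0\le k\le K^\ast$. Consider the event that $\hat K(q_n)=K^\ast$ and that the change points $\tau_k$ of every $\vartheta\in\mathcal C(q_n)$ satisfy
\begin{equation}\label{loc}
|n\tau_k-t_k|\le\frac{5\sigma_\star(q_n+\pen(d_k))\sqrt{d_k}}{|\beta_k|}\le d_k,\qquad k=1,\ldots,K^\ast .
\end{equation}
Its probability is at least $\PP(M<q)-o(1)$ if $q_n=q$, and tends to $1$ if $q_n\to\infty$.
\end{theorem}

For fixed $q$, it is thus enough that the distance $\lambda_k$ from $t_k$ to its nearest neighbour satisfies $\lambda_k\ge2h_n$ and $\beta_k^2\lambda_k\ge C\log(en/\lambda_k)$ with a constant $C=C(q,\sigma_\star)$. For a fixed signal and $q_n=\mathcal O(\sqrt{\log n})$, the bound \eqref{loc} is $\mathcal O(\sqrt{h_n\log n})$, whereas Theorem 3.6 of \cite{dette2018} gives $h_n$. The estimator itself is still more precise.

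\begin{corollary}\label{rate}
If $\vartheta^\ast$ is fixed, $q_n\to\infty$ and $q_n=o(\sqrt n)$, then $\PP(\hat K(q_n)=K^\ast)\to1$, and the change points of $\hat\vartheta$ satisfy $\max_k|\hat\tau_k-\tau_k^\ast|=\mathcal O_\PP(1/n)$.
\end{corollary}

The rate $1/n$ is known for other estimators under dependence [see \cite{lavielle2000} and \cite{cho2022}]. Once Theorem \ref{main} is available, the last three results follow by adapting the arguments of \cite{frick2014} and the usual least squares comparison.

\section{Sharpness of the scale condition}\label{sec4}

We have not changed the procedure, so we refer to \cite{dette2018} for simulations. Instead we show what happens if $h_n$ is too small: the limit theorem fails, and the estimator reports change points in pure noise.

\begin{theorem}\label{sharp}
Let $p>2$, $\gamma>0$, $h_n=o(n)$, $\vartheta^\ast\equiv0$, $q\ge0$ and $\alpha\in(0,1)$. In each of the following cases there is a process in $\mathcal E(p,\gamma)$ with
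\[
\limsup_{n\to\infty}\PP\big(\hat K(q)>0\big)\ge1-\alpha .
\]
\begin{enumerate}
\item[(i)] $\liminf_n h_nn^{-2/p}\log n=0$. The errors can be chosen independent.
\item[(ii)] $\liminf_n h_n^{1+\gamma p}(\log n)^{p/2}/n<\infty$.
\item[(iii)] $\liminf_n h_n^{1+\gamma p}(\log n)^{p}/n<\infty$. The errors can be chosen causal.
\end{enumerate}
\end{theorem}

In case (i) a single outlier is responsible. In cases (ii) and (iii) we add to Gaussian white noise a perturbation that has long run variance zero and is switched on when a moving sum of the noise comes close to its critical value. A perturbation of this kind is used by \cite{jirak2026}, Proposition 3.5, to obstruct Cram\'er type tail bounds.

Theorems \ref{main} and \ref{sharp} leave two logarithmic factors undetermined. First, for $\gamma=1/2-1/p$ the critical exponent is still $2/p$: the condition $h_n\ge n^{2/p+c}$ suffices for every $c>0$, by decreasing $\gamma$ slightly, and $h_n\gg n^{2/p}/\log n$ is necessary by (ii). We do not know the exact order. Second, suppose that only causal processes are admitted. Then \eqref{fast} remains exact by (i), and so does the exponent of $n$ in \eqref{slow} by (iii). The power of the logarithm in \eqref{slow} is then only known to lie between $p/2$ and $p$. Note also that the critical length depends on $p$ and $\gamma$; we do not address its choice from the data.

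\section{Proofs}\label{sec5}

We write $h=h_n$ and $\sigma=\sigma_\star$. The letter $C$ denotes constants that may depend on the error process and on fixed parameters, but not on $n$, on lengths of intervals or on levels of tail probabilities.

\subsection{Proof of Theorem \ref{main}}\label{sec51}

Necessity follows from parts (i) and (ii) of Theorem \ref{sharp}, proved in Section \ref{sec53}. Indeed, for $\vartheta^\ast\equiv0$ the event $\hat K(q)>0$ implies $V_n(Y,\vartheta^\ast)>q$. Taking $\alpha=1/2$ and $q$ with $\PP(M\ge q)<1/2$ contradicts \eqref{limit}.

The proof of sufficiency has three steps. We first split the errors into independent blocks and a remainder. We then show that the remainder is negligible at all admissible scales. Finally we approximate the block sums by a Brownian motion, except on a few intervals, which we show do not matter.

Since \eqref{fast} does not involve $\gamma$, we may decrease $\gamma$ and assume $\gamma<1/2$. Put
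\[
\kappa=p(1/2-\gamma)>0 .
\]
Then \eqref{fast} belongs to $\kappa<1$ and \eqref{slow} to $\kappa>1$. In both cases $n^{2/p}/\log n=\mathcal O(h)$.

\subsubsection*{Step 1: independent blocks}

By the inequalities of Doob, Burkholder and Minkowski, martingale differences $D_j$ satisfy
\begin{equation}\label{burk}
\Big\|\max_k\Big|\sum_{j\le k}D_j\Big|\Big\|_p\le C\Big(\sum_j\|D_j\|_p^2\Big)^{1/2}.
\end{equation}
The same bound holds if the $D_j$ are martingale differences in reverse order. Let $F\in L^p$ be a function of the innovations and $J\subset\Z$. Reveal the $\eta_s$ with $s\notin J$ one at a time. The resulting increments are conditional expectations of $F-F^{(s)}$, so
\begin{equation}\label{es}
\big\|F-\E[F\,|\,\eta_s,s\in J]\big\|_p\le C\Big(\sum_{s\notin J}\|F-F^{(s)}\|_p^2\Big)^{1/2}.
\end{equation}

For an integer $b\ge1$ consider the blocks $J_k=((k-1)b,kb]$. Put
\[
\bar\eps_i=\E[\eps_i\,|\,\eta_s,s\in J_k]\quad(i\in J_k),\qquad r_i=\eps_i-\bar\eps_i,\qquad U_k=\bar\eps(J_k).
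\]
The blocks of $\bar\eps$ are independent and identically distributed. For $J=(u,u+\ell]$ let $F_J(x)=\max_{j\le\ell}|x((u,u+j])|$. Then $|x(I)|\le2F_J(x)$ for every interval $I\subset J$. The following bounds are of a standard type [compare \cite{liulin2009}].

\begin{lemma}\label{L1}
Let $J$ be an interval of length $\ell$. Statements about $r$ assume that $J$ is a union of blocks. The constants do not depend on $b$.
\begin{enumerate}
\item[(a)] $\|F_J(\eps)\|_p\le C_p\Delta_{0,p}\sqrt\ell$, where $C_p$ depends only on $p$, and $\|F_J(r)\|_p\le C\sqrt\ell\,b^{-\gamma}$.
\item[(b)] There is $\kappa_0>0$ such that, for $F=F_J(\eps)$ and for $F=F_J(r)$,
\[
\Big(\sum_{s\notin J}\|F-F^{(s)}\|_p^2\Big)^{p/2}\le C\ell^\kappa,\qquad
\sum_{s\notin J}\|F-F^{(s)}\|_p^p\le C\ell^{\kappa-\kappa_0}.
\]
\item[(c)] $\big|\,\|U_1\|_2/\sqrt b-\sigma\big|\le Cb^{-\gamma}$.
\end{enumerate}
\end{lemma}

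\pf{Lemma \ref{L1}}
(a) Define
\[
P_s=\E[\,\cdot\,|\eta_t,t\le s]-\E[\,\cdot\,|\eta_t,t<s],\qquad
P_s^-=\E[\,\cdot\,|\eta_t,t\ge s]-\E[\,\cdot\,|\eta_t,t>s].
\]
We have $\eps_i=\sum_{j\in\Z}P_{i+j}\eps_i$ and $\|P_{i+j}\eps_i\|_p\le\delta_{-j,p}$. For fixed $j$ the terms are martingale differences in $i$, and \eqref{burk} gives the first bound. Next let $(u_i,v_i]$ be the block containing $i$, and put $\eps_i^-=\E[\eps_i|\eta_t,t\le v_i]$. Then
\[
r_i=\sum_{j\ge1}\Big(\ind\{i+j>v_i\}\,P_{i+j}\eps_i+\ind\{i-j\le u_i\}\,P^-_{i-j}\eps_i^-\Big),\qquad\|P^-_{i-j}\eps_i^-\|_p\le\delta_{j,p}.
\]
For fixed $j$, the first terms are martingale differences in $i$, and the second terms are martingale differences in reverse order. Each indicator equals one for $\ell\min(1,j/b)$ indices $i\in J$. Hence
\[
\|F_J(r)\|_p\le C\sqrt\ell\sum_{j\ge1}(\delta_{j,p}+\delta_{-j,p})\min\big(1,\sqrt{j/b}\big)\le C\sqrt\ell\,b^{-\gamma},
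\]
where we summed over dyadic ranges of $j$ and used $\gamma<1/2$.

(b) For $i\in J$, the variable $\bar\eps_i$ in the definition of $r_i$ does not involve $\eta_s$ with $s\notin J$. In both cases, therefore, $\|F-F^{(s)}\|_p\le a_s:=\sum_{i\in J}\delta_{i-s,p}$. If $s$ has distance $d$ from $J$, then $a_s\le Cd^{-\gamma}$. The sum of the $a_s$ with $d>\ell$ is at most $\ell\Delta_{\ell,p}\le C\ell^{1-\gamma}$. For $v\in\{2,p\}$ this gives
\[
\sum_{s\notin J}a_s^v\le C\sum_{d\le\ell}d^{-\gamma v}+C\ell^{1-\gamma v}.
\]
For $v=2$ the bound is $C\ell^{1-2\gamma}$. For $v=p$ it is at most $C(1+\ell^{1-\gamma p})\log(2\ell)$, and $\max(0,1-\gamma p)<\kappa$.

(c) If $\ell$ is a multiple of $b$, then $\|\bar\eps((0,\ell])\|_2/\sqrt\ell=\|U_1\|_2/\sqrt b$. Moreover $\|\eps((0,\ell])\|_2/\sqrt\ell\to\sigma$. Now use (a). \epf

For the rest of Section \ref{sec51}, $b$ is the power of $2$ with $n^a\le b<2n^a$, where $a$ is fixed with
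\begin{equation}\label{a}
0<a\le\frac{1-2/p}{200p},\qquad\text{and also}\qquad\frac2p+4pa<\frac1{1+\gamma p}\quad\text{if }\kappa>1 .
\end{equation}
The second requirement can be met because $\kappa>1$ means $1+\gamma p<p/2$. A \emph{dyadic} length is a power of $2$.

\subsubsection*{Step 2: the remainder}

The logarithm in \eqref{slow} comes from the next lemma. Its proof uses the entropy method [see \cite{boucheron2013}], and the gain is similar in spirit to that in the inequality of \cite{talagrand1994}.

\begin{lemma}\label{L2}
Let $\omega,\zeta_1,\zeta_2,\ldots$ be independent, and let $D\in L^p$ be a function of these variables with $\E[D|\omega]=0$. Let $D^{(s)}$ be obtained by resampling $\zeta_s$, and put
\[
A_2^2=\sum_s\|D-D^{(s)}\|_p^2,\qquad A_p^p=\sum_s\|D-D^{(s)}\|_p^p .
\]
For $y>0$ and $0<\xi\le1/9$, let $\Lambda=\log(1/\xi)$ and $E=\{\E[|D|^p|\omega]>(\xi^2y)^p\}$. Then, with $C$ depending only on $p$,
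\[
\PP(E)\le\frac{CA_2^p}{(\xi^2y)^p},\qquad
\PP(|D|>y,\,E^c)\le\frac C{y^p}\Big(\frac{A_2^p}{\Lambda^{p/2}}+\frac{A_p^p}{\xi^p}\Big).
\]
\end{lemma}

\pf{Lemma \ref{L2}}
As in \eqref{es} we have $\|D\|_p\le CA_2$, which gives the first bound. For $x\ge\xi y$ let
\[
g=\xi+\min\{(|D|/x-1)_+,1\},\qquad\mu=\E[g^2|\omega],
\]
and consider the conditional entropy
\[
\Ent=\E\big[g^2\log(g^2/\mu)-g^2+\mu\,\big|\,\omega\big].
\]
The integrand is nonnegative. On $E^c$ we have $\PP(|D|>x|\omega)\le\xi^2$, and hence $\mu\le3\xi^2$. If in addition $|D|>2x$, then $g\ge1$ and the integrand is at least $\log(1/(3e\xi^2))\ge\Lambda$. Thus
\begin{equation}\label{entlow}
\Ent\ge\Lambda\,\PP(|D|>2x\,|\,\omega)\qquad\text{on }E^c .
\end{equation}

The entropy of a function of independent variables is at most the sum of its expected entropies in the single coordinates [\cite{boucheron2013}, Theorem 4.10]. For our bounded function this extends to countably many coordinates, by conditioning on finitely many, convexity of the entropy and martingale convergence. By Jensen's inequality, the entropy of a positive variable $Z$ is at most $\Cov(Z,\log Z)$. Writing $g_s=g^{(s)}$, we obtain by symmetry
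\[
\Ent\le\sum_s\E\big[(g^2-g_s^2)\log(g^2/g_s^2)\,\ind\{g>g_s\}\,\big|\,\omega\big].
\]
If $0<g-g_s\le\xi$, then $g\le2g_s$ and the integrand is at most $6(g-g_s)^2$. If $g-g_s>\xi$, it is at most $2(1+2\xi)\log(1+1/\xi)\le4\Lambda$. Furthermore $|g-g_s|\le|D-D^{(s)}|/x$, and $g>g_s$ implies $|D|>x$. So the integrand is bounded by
\[
6x^{-2}(D-D^{(s)})^2\,\ind\{|D|>x\}+4\Lambda\,\ind\{|D-D^{(s)}|>\xi x\}.
\]
Let $u(x)=x^p\,\PP(|D|>x,E^c)$. Combine the last bound with \eqref{entlow}, integrate over $E^c$, and apply the inequalities of H\"older, Markov and Young. This gives
\[
u(2x)\le C\,\frac{A_2^2}\Lambda\,u(x)^{1-2/p}+C\,\frac{A_p^p}{\xi^p}\le\frac{u(x)}2+C\Big(\frac{A_2^p}{\Lambda^{p/2}}+\frac{A_p^p}{\xi^p}\Big).
\]
We iterate $j=\lfloor\log_2(1/\xi)\rfloor$ times, starting from $x=2^{-j}y\ge\xi y$. The initial value is at most $\E|D|^p\le CA_2^p$, and $2^{-j}\le2\xi\le C\Lambda^{-p/2}$. \epf

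\begin{lemma}\label{L3}
We have $\max\big\{|r(I)|/\sqrt{|I|}:I\subset(0,n],\ |I|\ge h\big\}=o_\PP(1)$.
\end{lemma}

\pf{Lemma \ref{L3}}
For dyadic $\ell\ge b$ put
\[
Q_\ell(x)=\PP\big(F_{(0,\ell]}(r)>x\big),\qquad x_\ell=\sqrt\ell\,b^{-\gamma/2}.
\]
We derive a recursion for $Q_\ell$ in the manner of \cite{hoffmann1974}, by showing that two adjacent intervals are rarely both large. Fix $0<c\le\min\{\gamma/10,\kappa_0/(2p)\}$ and let $\xi=b^{-c}$, so that $\log(1/\xi)\asymp\log n$.

Let $F=F_{(0,\ell]}(r)$, $\omega=(\eta_1,\ldots,\eta_\ell)$, $\bar F=\E[F|\omega]$ and $D=F-\bar F$. We apply Lemma \ref{L2}, with the remaining innovations as the $\zeta_s$. By Lemma \ref{L1}(b), $A_2^p\le C\ell^\kappa$ and $A_p^p\xi^{-p}\le C\ell^\kappa b^{-\kappa_0/2}$. The event $H=\{\bar F>2y\}\cup E$ depends only on $\omega$, and
\begin{equation}\label{offH}
\PP(F>3y,\,H^c)\le\PP(|D|>y,\,E^c)\le\frac{C\ell^\kappa}{y^p(\log n)^{p/2}} .
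\end{equation}
If $\bar F>2y$, then $F>y$ or $|D|>y$. Using Lemma \ref{L1}(a) and $\ell\ge b$ for the second inequality, we get
\begin{equation}\label{PH}
\PP(H)\le Q_\ell(y)+\frac{C\ell^\kappa}{(\xi^2y)^p}\le\frac{C\ell^{p/2}b^{-\gamma p}}{(\xi^2y)^p}.
\end{equation}
Fix $0<\lambda\le1/10$, and let $x\ge x_\ell$ and $y=\lambda x/3$. Since $b^{-\gamma/2}\le\xi^5$, the right-hand side of \eqref{PH} is at most $C\xi^{3p}$.

The variable $F'=F_{(\ell,2\ell]}(r)$ has the same law as $F$, and its event $H'$ is independent of $H$. In $\PP(H\cap H')=\PP(H)^2$ we bound one factor by $C\xi^{3p}$ and the other by the middle term of \eqref{PH}. Together with \eqref{offH} this yields
\[
\PP\big(\min(F,F')>\lambda x\big)\le C\xi^{3p}Q_\ell(\lambda x/3)+\frac{C\ell^\kappa}{x^p(\log n)^{p/2}} .
\]
As $F_{(0,2\ell]}(r)\le F+F'$, it follows for $x\ge x_\ell$ that
\begin{equation}\label{rec}
Q_{2\ell}(x)\le2Q_\ell\big((1-\lambda)x\big)+C\xi^{3p}Q_\ell(\lambda x/3)+\frac{C\ell^\kappa}{x^p(\log n)^{p/2}} .
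\end{equation}

Let $\nu>0$ and $N\ge4$ be fixed, and choose $\lambda$ with $(1-\lambda)^{-p}<2^\nu$. Note that $2(1-\lambda)^{-N}<2^{N/2}$. Since $\xi\to0$, for all large $n$ we have
\[
2(1-\lambda)^{-p}+C\xi^{3p}(3/\lambda)^p\le2^{1+\nu},\qquad 2(1-\lambda)^{-N}+C\xi^{3p}(3/\lambda)^N\le2^{N/2}.
\]
Induction over dyadic $\ell\ge b$ now gives
\begin{equation}\label{nagaev}
Q_\ell(x)\le w_\ell\,x^{-p}+(x_\ell/x)^N\qquad\text{for all }x>0,
\end{equation}
where $w_b=Cb^\kappa$ and $w_{2\ell}=2^{1+\nu}w_\ell+C\ell^\kappa(\log n)^{-p/2}$. Indeed, the case $\ell=b$ is Lemma \ref{L1}(a) with Markov's inequality. The induction step follows from \eqref{rec} if $x\ge x_\ell$, and is trivial if $x<x_\ell$.

We solve the recursion for $b^2\le\ell\le n$. If $\kappa>1$, we take $\nu<\kappa-1$ and obtain
\[
w_\ell\le C\ell^\kappa\big\{(b/\ell)^{\kappa-1-\nu}+(\log n)^{-p/2}\big\}\le C\ell^\kappa(\log n)^{-p/2}.
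\]
If $\kappa<1$, we take $\nu=a(1-\kappa)/2$ and obtain $w_\ell\le Cb^\kappa(\ell/b)^{1+\nu}\le C\ell\,n^{-\nu}$.

An interval with $\ell\le|I|<2\ell$ meets at most three intervals of the form $(k\ell,(k+1)\ell]$. Also $b^2\le h/2$ for large $n$. For $z>0$, the probability that the maximum in the lemma exceeds $6z$ is therefore at most
\[
\sum_{\substack{\ell\text{ dyadic}\\h/2<\ell\le n}}\frac{2n}\ell\left\{\frac{w_\ell}{z^p\ell^{p/2}}+\Big(\frac{b^{-\gamma/2}}z\Big)^N\right\}.
\]
The second terms contribute $o(1)$ if $N$ is large enough. The first terms contribute $\mathcal O(nh^{-1-\gamma p}(\log n)^{-p/2})$ if $\kappa>1$, and $\mathcal O(n^{1-\nu}h^{-p/2})$ if $\kappa<1$. These bounds tend to zero by \eqref{slow} and \eqref{fast}, respectively. \epf

\subsubsection*{Step 3: Gaussian approximation}

From now on $k$ ranges over $1,\ldots,\lceil n/b\rceil$, and $F_k=F_{J_k}(\bar\eps)$.

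\begin{lemma}\label{L4}
If $\kappa<1$, then $\max_kF_k=o_\PP(n^{1/p})$.
\end{lemma}

\pf{Lemma \ref{L4}}
By Lemma \ref{L1}(a), $\|\max_kF_{J_k}(r)\|_p\le Cn^{1/p}b^{(\kappa-1)/p}=o(n^{1/p})$. So we may replace $\bar\eps$ by $\eps$. For dyadic $\ell\le b$, let $\Gamma_\ell$ be the maximum of $F_J=F_J(\eps)$ over the intervals $J=(j\ell,(j+1)\ell]$ contained in $\bigcup_kJ_k$. Put $\bar F_J=\E[F_J|\eta_s,s\in J]$ and $D_J=F_J-\bar F_J$. For adjacent intervals $J$ and $J'$,
\[
F_{J\cup J'}\le\max(F_J,F_{J'})+\min(F_J,F_{J'})\le\Gamma_\ell+(\bar F_J\bar F_{J'})^{1/2}+\max(|D_J|,|D_{J'}|).
\]
By independence and Lemma \ref{L1}(a), $\E(\bar F_J\bar F_{J'})^p\le C\ell^p$. Hence the maximum of $(\bar F_J\bar F_{J'})^{1/2}$ over all adjacent pairs has $L^{2p}$ norm at most $Cn^{1/(2p)}\sqrt\ell$. By \eqref{es} and Lemma \ref{L1}(b), $\|\max_J|D_J|\|_p\le Cn^{1/p}\ell^{(\kappa-1)/p}$. Summing over dyadic $\ell$ from a fixed $\ell_0$ to $b/2$, we get
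\[
\E(\Gamma_b-\Gamma_{\ell_0})_+\le Cn^{1/(2p)}\sqrt b+Cn^{1/p}\ell_0^{(\kappa-1)/p}.
\]
The first term is $o(n^{1/p})$. Moreover $\Gamma_{\ell_0}\le\ell_0\max_{i\le2n}|\eps_i|=o_\PP(n^{1/p})$, because $\E|\eps_0|^p<\infty$. Let $n\to\infty$ and then $\ell_0\to\infty$. \epf

Put
\[
T=n^{1/p}/b,\qquad h_1=\lceil n^{2/p}b^{4p}\rceil,\qquad\rho=\tfrac14\sqrt{1-2/p}.
\]
We call the block $J_k$ \emph{large} if $F_k>T$. An interval $I\subset(0,n]$ with $|I|\ge h$ is \emph{exceptional} if $|I|<h_1$ and $I$ meets a large block. All other intervals $I\subset(0,n]$ with $|I|\ge h$ are \emph{regular}.

\begin{theorem}\label{couple}
Suppose that \eqref{V} holds. For each $n$, on an extension of the probability space, there is a standard Brownian motion $W$ such that, with $W((i,j])=W(j)-W(i)$,
\begin{equation}\label{reg}
\max_{I\ \mathrm{regular}}\frac{|\eps(I)/\hat\sigma_\star-W(I)|}{\sqrt{|I|}}=o_\PP(1).
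\end{equation}
Moreover, with probability tending to one, every exceptional interval satisfies
\begin{equation}\label{exc}
\frac{|\eps(I)|}{\hat\sigma_\star\sqrt{|I|}}-\pen(|I|)\le-\rho\sqrt{\log n}.
\end{equation}
\end{theorem}

\pf{Theorem \ref{couple}}
The pairs $(U_k,F_k)$ are independent and identically distributed, with $|U_k|\le F_k$ and $\|F_k\|_p\le C\sqrt b$. Therefore
\begin{equation}\label{tails}
\E\big[F_k^j\,\ind\{F_k>T\}\big]\le Cb^{3p/2-j}n^{j/p-1},\qquad j=0,1,2 .
\end{equation}
Let $\tilde U_k=U_k\ind\{F_k\le T\}-\mu$, where $\mu$ is chosen so that $\E\tilde U_k=0$, and let $\tilde\sigma=\|\tilde U_k\|_2/\sqrt b$. Since $\E U_k=0$, we obtain from \eqref{tails}, \eqref{a} and Lemma \ref{L1}(c) that
\[
\sqrt n\,|\mu|/b\to0,\qquad\|\tilde U_k-U_k\|_2\le C,\qquad|\tilde\sigma-\sigma|\le Cb^{-\gamma}.
\]
An interval $I$ has at most two incomplete blocks. Consequently
\begin{equation}\label{split}
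\Big|\bar\eps(I)-\sum_{k:\,J_k\subset I}\tilde U_k\Big|\le4T+\frac{|I||\mu|}b+2\sum_{k:\,J_k\cap I\ne\emptyset}F_k\,\ind\{F_k>T\}.
\end{equation}
The first two terms on the right are $o(\sqrt{|I|})$, uniformly in $h\le|I|\le n$. By \eqref{tails}, the sum of $F_k\ind\{F_k>T\}$ over all blocks is $\mathcal O_\PP(n^{1/p}b^{3p/2})=o_\PP(\sqrt{h_1})$. So the right-hand side of \eqref{split} is $o_\PP(1)\sqrt{|I|}$, uniformly over regular intervals.

We use the following consequence of Theorem 1 of \cite{sakhanenko2006}. If $s>2$ and $X_1,\ldots,X_m$ are independent and centered with finite $s$th moments, then on an extended probability space there is a standard Brownian motion $W_0$ with
\[
\PP\Big(\max_{k\le m}\Big|\sum_{j\le k}X_j-W_0\Big(\sum_{j\le k}\E X_j^2\Big)\Big|\ge C_sx\Big)\le x^{-s}\sum_{j\le m}\E|X_j|^s ,
\]
for a given $x>0$ and a constant $C_s$ depending only on $s$. We take $s=2p$. Since $|\tilde U_k|\le2T$, we have $\sum_k\E|\tilde U_k|^{2p}\le C(n/b)T^pb^{p/2}\le Cn^2b^{-p/2}$. With $x=n^{1/p}b^{-1/8}$, and after rescaling time, we obtain a standard Brownian motion $W$ such that
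\[
\max_k\Big|\sum_{j\le k}\tilde U_j-\tilde\sigma W(kb)\Big|=\mathcal O_\PP(n^{1/p}b^{-1/8})=o_\PP(\sqrt h).
\]
A union bound gives $\max_{I\subset(0,n]}|W(I)|/\sqrt{|I|}=\mathcal O_\PP(\sqrt{\log n})$. The incomplete blocks thus contribute $\mathcal O_\PP(\sqrt{b\log n})=o_\PP(\sqrt h)$ to $W(I)$. The same bound shows that $\tilde\sigma$ may be replaced by $\hat\sigma_\star$, since $(\tilde\sigma-\hat\sigma_\star)\sqrt{\log n}=o_\PP(1)$. Together with \eqref{split} and Lemma \ref{L3}, this proves \eqref{reg}.

If $\kappa>1$, then $h\ge h_1$ for large $n$ by \eqref{slow} and \eqref{a}, and there are no exceptional intervals. So let $\kappa<1$. By independence and \eqref{tails}, the probability that some interval of length less than $h_1$ meets two large blocks is at most
\[
Cnh_1\big(b^{3p/2}/n\big)^2\le Cn^{2/p-1}b^{7p}\to0 .
\]
We may therefore assume that each exceptional interval meets exactly one large block.

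Next fix $k$ and a dyadic $\ell\in(h/2,h_1)$, and let $x=\rho\sigma\sqrt{\ell\log n}$. Then $Tx=o(\ell)$ uniformly in $\ell$. For either choice of sign and large $n$, the maximal form of Bernstein's inequality gives
\[
\PP\Big(\max_{m\le2\ell/b}\Big|\sum_{j=1}^m\tilde U_{k\pm j}\Big|>x\Big)\le2\exp\Big(-\frac{x^2}{4\ell\tilde\sigma^2+4Tx/3}\Big)\le2n^{-\rho^2/5}.
\]
This event is independent of $F_k$. The probability that it occurs for some large block $J_k$, some $\ell$ and some sign is hence at most $Cb^{3p/2}n^{-\rho^2/5}\log n$, which tends to zero by \eqref{a}.

Suppose that it does not occur. Let $I$ be exceptional, with $\ell\le|I|<2\ell$ and large block $J_k$. The sum of the $\tilde U_j$ over $J_j\subset I$ consists of at most one sum to the left of $k$, at most one to the right, and possibly $\tilde U_k$. Its modulus is thus at most $2x+2T$. By Lemma \ref{L4} and \eqref{fast}, $\max_kF_k=o_\PP(\sqrt{h\log n})$. Now \eqref{split} and Lemma \ref{L3} yield
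\[
\frac{|\eps(I)|}{\hat\sigma_\star\sqrt{|I|}}\le\big(2\rho+o_\PP(1)\big)\sqrt{\log n},
\]
uniformly over exceptional intervals. On the other hand, \eqref{a} gives $\pen(|I|)\ge\pen(h_1)\ge4\rho\sqrt{\log n}$ for large $n$. This proves \eqref{exc}. \epf

\pf{Theorem \ref{main}, sufficiency}
Condition \eqref{V} holds by Proposition \ref{prop}. Let $G_n(m)$ be the maximum of $|W(I)|/\sqrt{|I|}-\pen(|I|)$ over the intervals $I$ with $|I|\ge m$ that lie in one of the segments $(t_k,t_{k+1}]$. Theorem \ref{couple} shows that, with probability tending to one,
\[
G_n(h\vee h_1)-o_\PP(1)\le V_n(Y,\vartheta^\ast)\le\max\big\{G_n(h)+o_\PP(1),\,-\rho\sqrt{\log n}\big\}.
\]
It remains to show that $G_n(m)\dn M(\vartheta^\ast)$ whenever $\log n\ll m\ll n$. By Brownian scaling, $G_n(m)$ has the law of the maximum of $\Psi(i/n,j/n)$ over the same intervals $I=(i,j]$. By continuity of $\Psi$, the lower limit of this maximum is almost surely at least $M(\vartheta^\ast)$. Conversely, $(i,j]\subset(t_k,t_{k+1}]$ implies $\tau_k^\ast\le(i+1)/n$ and $j/n\le\tau_{k+1}^\ast$. By L\'evy's modulus of continuity, almost surely and uniformly in $I$,
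\[
\Psi\big(\tfrac in,\tfrac jn\big)\le\Psi\big(\tfrac{i+1}n,\tfrac jn\big)+\mathcal O\big(\sqrt{(\log n)/m}\big)\le M(\vartheta^\ast)+o(1).
\]
This completes the proof. \epf

\subsection{Proofs of Corollary \ref{over}, Theorem \ref{detect} and Corollary \ref{rate}}

Let $V_n^0$ be the maximum of $|\eps(I)|/(\hat\sigma_\star\sqrt{|I|})-\pen(|I|)$ over all $I\subset(0,n]$ with $|I|\ge h$. The preceding proof used only \eqref{V} about the variance estimator, and shows that $V_n^0\dn M$. On the event $\{V_n^0\le q_n\}$ the true signal, with its change points moved to $t_k/n$, is accepted. Hence $\hat K(q_n)\le K^\ast$ on this event, which proves Corollary \ref{over}.

\pf{Theorem \ref{detect}}
The event $\{V_n^0\le q_n,\ \hat\sigma_\star<5\sigma/4\}$ has the probability claimed in the theorem, and we argue on it. Write $m_I$ for the average of $\vartheta^\ast(i/n)$ over $i\in I$. If an accepted function has the value $\theta$ on a segment containing $I$, and $|I|=d\ge h$, then
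\begin{equation}\label{level}
|m_I-\theta|\le2\hat\sigma_\star\big(q_n+\pen(d)\big)/\sqrt d .
\end{equation}
Two intervals $I$ and $I'$ of length $d$ in the same segment therefore satisfy
\begin{equation}\label{two}
|m_I-m_{I'}|<5\sigma\big(q_n+\pen(d)\big)/\sqrt d .
\end{equation}
For $I=(t_k-d_k,t_k]$ and $I'=I+d_k$ this contradicts the definition of $d_k$. So every accepted function has a change point $n\tau$ in each of the disjoint sets $(t_k-d_k,t_k+d_k)$. Thus $\hat K(q_n)=K^\ast$, and each $\vartheta\in\mathcal C(q_n)$ has exactly one change point in each of these sets and no others.

Suppose that $n\tau_k=t_k+e$ with $0<e<d_k$. Since $n\tau_{k-1}\le t_{k-1}+d_{k-1}\le t_k-d_k$, the intervals $I=(t_k-d_k,t_k]$ and $I'=I+e$ lie in one segment of $\vartheta$. They satisfy $|m_I-m_{I'}|=|\beta_k|e/d_k$, so \eqref{two} gives \eqref{loc}. The case $n\tau_k<t_k$ is symmetric. \epf

\pf{Corollary \ref{rate}}
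Here $d_k=o(n)$, so Theorem \ref{detect} applies. With probability tending to one, $\hat K(q_n)=K^\ast$ and $e_k=|n\hat\tau_k-t_k|\le d_k$. By \eqref{level}, the values of $\hat\vartheta$ satisfy $\hat\theta_k-\theta_k^\ast=o_\PP(1)$. The discretized true signal belongs to $\mathcal C(q_n)$, so the differences $u_i=\hat\vartheta(i/n)-\vartheta^\ast(i/n)$ satisfy
\[
\sum_{i=1}^n(u_i^2-2u_i\eps_i)\le0 .
\]
The sequence $u$ is constant on $K^\ast+1$ intervals of length of order $n$, and on the $K^\ast$ intervals between $t_k$ and $n\hat\tau_k$. An interval $J$ of the first kind contributes at least $-\eps(J)^2/|J|$, which is $\mathcal O_\PP(1)$ by Lemma \ref{L1}(a). On an interval $J$ of the second kind, $|\beta_k|/2\le|u_i|\le2|\beta_k|$ with probability tending to one. Its contribution is then at least
\[
\frac{\beta_k^2e_k}4-4|\beta_k||\eps(J)|\ge\frac{\beta_k^2e_k}8-4|\beta_k|\sup_{J'}\Big(|\eps(J')|-\frac{|\beta_k||J'|}{32}\Big),
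\]
where $J'$ runs over the intervals $(t_k,t_k+e]$ and $(t_k-e,t_k]$ with $e\ge0$. The supremum is finite by the ergodic theorem, and its law does not depend on $n$. Hence $\sum_k\beta_k^2e_k=\mathcal O_\PP(1)$. \epf

\subsection{Proof of Theorem \ref{sharp}}\label{sec53}

Condition \eqref{V} holds by Proposition \ref{prop}. If a constant $\theta$ is accepted, the interval $(0,n]$ shows that $|\theta|\le|\eps((0,n])|/n+\hat\sigma_\star(q+\sqrt2)/\sqrt n=\mathcal O_\PP(n^{-1/2})$. Replacing $\theta$ by $0$ then changes the local statistics on intervals of length $o(n)$ by $o_\PP(1)$. It therefore suffices to find, along a subsequence and with probability at least $1-\alpha-o(1)$, an interval $I\subset(0,n]$ with $h_n\le|I|=o(n)$ and
\begin{equation}\label{goal}
\frac{|\eps(I)|}{\hat\sigma_\star\sqrt{|I|}}-\pen(|I|)>q+1 .
\end{equation}

\medskip\noindent\emph{Part (i).}
Choose $n_k$ with $h_{n_k}\log n_k\le16^{-k}n_k^{2/p}$. We let $n_k$ grow so fast that $y_k=2^{-k}n_k^{1/p}$ is increasing and $\sum_kk/n_k<1$. Let the $\eps_i$ be independent and symmetric, with $\PP(|\eps_i|=y_k)=k/n_k$ and the remaining mass at $0$. Then $\E|\eps_0|^p=\sum_kk2^{-kp}<\infty$.

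For $n=n_k$, with probability at least $1-e^{-k}$ there is $i\le n$ with $|\eps_i|=y_k\ge2^k\sqrt{h_n\log n}$. Let $I\subset(0,n]$ be an interval of length $h_n$ adjacent to $i$. The sum of the errors over $I$ or over $I\cup\{i\}$ has modulus at least $y_k/2$. For this interval the left-hand side of \eqref{goal} tends to infinity.

\medskip\noindent\emph{Part (ii).}
In this part we put $h=\lceil C_0(n/(\log n)^{p/2})^{1/(1+\gamma p)}\rceil$. For a suitable $C_0$ we have $h_n\le h$ for infinitely many $n$. We first construct a perturbation for one large $n$ of this kind.

Let the $\eta_s$ be standard normal. Put $v=\sqrt{\log n}$ and $\pi_n=Rh/n$, where the constant $R\ge1$ is chosen below, and let
\[
Z_i=\max\big\{\eta(I)/\sqrt h:\ |I|=h,\ i\in I\big\}.
\]
Thus $Z_i$ depends only on the $\eta_s$ with $|s-i|<h$. Let $\bar\Phi$ be the standard normal tail function, and define $w$ and $z$ by $\PP(Z_0>w)=\bar\Phi(z)=\pi_n$. Then
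\[
w\ge z=\pen(h)-o(1),\qquad 0\le z\le\sqrt2\,v .
\]
Adding $2/(v\sqrt h)$ to each of the $2h-1$ relevant innovations raises $Z_0$ by $2/v$, and this shift has Euclidean norm at most $3/v$. By the Neyman--Pearson lemma, and because the normal hazard rate at $x\ge0$ is at most $x+1$, we have for large $n$
\begin{equation}\label{np}
\PP(Z_0>w+2/v)\ge\bar\Phi(z+3/v)\ge e^{-5}\pi_n .
\end{equation}
With $L=q+2$ define
\[
\psi_i=\min\big\{1,\big(v(Z_i-w)-1\big)_+\big\},\qquad g_i=Lh^{-1/2}(\psi_i-\psi_{i-4h}).
\]
The process $g$ is stationary and centered. It satisfies $|g_i|\le Lh^{-1/2}$, $\PP(g_i\ne0)\le2\pi_n$, and $|g(I)|\le4L\sqrt h$ for every interval $I$.

We next bound its dependence measure. We have $|\psi_0-\psi_0^{(s)}|\le vh^{-1/2}|\eta_s-\eta_s'|$, and the difference vanishes unless $\max(Z_0,Z_0^{(s)})>w+1/v$. Let $Z_0''$ be computed with a third copy $\eta_s''$ in place of $\eta_s$, so that it is independent of $(\eta_s,\eta_s')$. If $|\eta_s|$, $|\eta_s'|$ and $|\eta_s''|$ are at most $\sqrt h/(2v)$, a nonzero difference forces $Z_0''>w$. Hence
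\[
\E|\psi_0-\psi_0^{(s)}|^p\le C(v/\sqrt h)^p\pi_n+6e^{-h/(8v^2)}\le C(v/\sqrt h)^p\pi_n .
\]
The dependence coefficients of $g$ vanish at lags of modulus larger than $6h$. By the choice of $h$, their sum is at most
\begin{equation}\label{depg}
CL\,v\,\pi_n^{1/p}\le Ch^{-\gamma}.
\end{equation}

Now let $i_j=10jh$ for $1\le j\le n/(10h)-1$, and consider the events
\[
E_j=\{Z_{i_j}>w+2/v\}\cap\{Z_{i_j-mh}\le w\text{ for }m=3,4,5\}.
\]
They are independent, and so are the two events in each intersection. By \eqref{np}, $\PP(E_j)\ge e^{-5}\pi_n(1-3\pi_n)$. We fix $R=R(\alpha)$ so large that $\PP(\bigcup_jE_j)\ge1-\alpha$ for large $n$.

On $E_j$ there is an interval $I\ni i_j$ of length $h$ with $\eta(I)>(w+2/v)\sqrt h$, and so $\psi=1$ on $I$. Every interval of length $h$ that meets $I-4h$ contains one of the points $i_j-mh$, $m=3,4,5$. Hence $\psi=0$ on $I-4h$. It follows that
\begin{equation}\label{hit}
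\big(\eta(I)+g(I)\big)/\sqrt h\ge w+L\ge\pen(h)+q+2-o(1).
\end{equation}

Finally we superpose these perturbations. Let $g^{[k]}$ be the perturbation for $n=n_k$, with length $h^{[k]}$, and put $\eps=\eta+\sum_kg^{[k]}$. We choose the $n_k$ inductively so large that $h^{[k+1]}\ge2h^{[k]}$, that $\sum_k\|g^{[k]}_0\|_\infty<\infty$, and that
\[
\sum_{j<k}\sup_I|g^{[j]}(I)|=o\big(\sqrt{h^{[k]}}\big),\qquad n_k\sum_{j>k}\pi_{n_j}\to0 .
\]
By \eqref{depg}, for $m\ge1$,
\[
\Delta_{m,p}\le C\sum_{k:\,6h^{[k]}\ge m}\big(h^{[k]}\big)^{-\gamma}=\mathcal O(m^{-\gamma}).
\]
Each $g^{[k]}$ has bounded partial sums. By the first bound of Lemma \ref{L1}(a), whose proof uses only $\Delta_{0,p}<\infty$, the sum of $\sum_{k>k_0}g^{[k]}$ over $(0,\ell]$ has $L^2$ norm at most $C\sqrt\ell\,(h^{[k_0]})^{-\gamma}$. Letting $\ell\to\infty$ and then $k_0\to\infty$ shows that $\sigma_\star=1$. Thus $\eps\in\mathcal E(p,\gamma)$.

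At sample size $n_k$, the perturbations with $j>k$ vanish on $(0,n_k]$ with probability tending to one. Those with $j<k$ change the left-hand side of \eqref{hit} by $o(1)$. Together with \eqref{V}, this gives \eqref{goal}.

\medskip\noindent\emph{Part (iii).}
We repeat the construction with
\[
h=\big\lceil C_0\big(n/(\log n)^p\big)^{1/(1+\gamma p)}\big\rceil,\qquad g_i=4vh^{-1/2}(\psi_{i-h}-\psi_{i-5h}).
\]
This process is causal. In place of \eqref{depg} we obtain $Cv^2\pi_n^{1/p}\le Ch^{-\gamma}$, and the superposition works as before. On $E_j$ we now have $g(I+h)=4v\sqrt h$. With probability at least $1-1/n$, all intervals $I'\subset(0,n]$ of length $h$ satisfy $\eta(I')\ge-2v\sqrt h$. For the interval $I+h$, the left-hand side of \eqref{goal} is then at least $(2-\sqrt2-o_\PP(1))v$, which tends to infinity. \epf

\subsection{Proof of Proposition \ref{prop}}

We may assume $\gamma<1/2$. Use the decomposition of Step 1 with $b=k_n$. As a function of the data vector, the square root of \eqref{lrv} is a seminorm, which we denote by $S$. Hence
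\[
|\hat\sigma_\star-S(\bar\eps)|\le S(\vartheta^\ast)+S(r).
\]
The absolute differences of consecutive block averages of $\vartheta^\ast$ add up to at most $\sum_k|\beta_k|$. Therefore $S(\vartheta^\ast)\le Ck_nn^{-1/2}\sum_k|\beta_k|$. By Lemma \ref{L1}(a), $\E S(r)^2\le Ck_n^{-2\gamma}$.

Finally, $S(\bar\eps)^2$ is the average of the $m_n-1$ variables $(U_{i+1}-U_i)^2/(2k_n)$. They have mean $\|U_1\|_2^2/k_n$ and bounded moments of order $s=\min(p/2,2)>1$. Those with even index are independent, and so are those with odd index. The von Bahr--Esseen inequality gives
\[
S(\bar\eps)^2-\|U_1\|_2^2/k_n=\mathcal O_\PP\big(m_n^{1/s-1}\big).
\]
The assertion now follows from Lemma \ref{L1}(c) and $\sigma>0$. \epf

\end{document}
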